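\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Optimal coherence bounds for eigenspaces of delay-coordinate kernel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coherence of observables built from eigenfunctions of delay-coordinate kernel operators is studied for measure-preserving flows. For a delay window $T$ and an eigenvalue pair isolated by a gap $\gamma$, the error in the Koopman eigenvalue equation at time $t$ is shown to be $O(t/(\gamma T))$. This is optimal and improves an estimate of Giannakis of order $T^{-1/2}$. The gap hypothesis is then removed. For Gaussian kernels and their mixtures, the spans of the leading eigenfunctions have orthonormal bases of approximate Koopman eigenfunctions whose mean-square error up to time $\tau$, averaged over the truncation rank, is $O((\tau/T)\log(T/\tau))$. This holds for every flow and is also optimal, including the logarithm. Finally, a question of Giannakis is answered by a smooth mixing flow whose spectral parameter $\eta_T$ diverges, at any prescribed sublinear rate.
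\end{abstract}

\section{Introduction}

\subsection{Background}

Singular spectrum analysis \cite{VG}, nonlinear Laplacian spectral analysis \cite{GM} and diffusion-mapped delay coordinates \cite{BCGS} extract features from a time series by diagonalizing a kernel operator $K_T$ that compares trajectory segments of length $T$. Das and Giannakis \cite{DG} showed that $K_T$ converges as $T\to\infty$ to an operator commuting with the Koopman group $U^t$; see \cite{ZCMP} for related results on covariance kernels. For a mixing system the limit has rank one, so any coherence must be explained at finite $T$.

Giannakis \cite{G} gave such an explanation. Let $\phi,\psi$ be real orthonormal eigenfunctions of $K_T$ whose eigenvalues $0<\lambda_T\le\nu_T$ lie at distance $\gamma_T$ from the remaining spectrum, and let $z=(\phi+i\psi)/\sqrt2$. For a $C^1$ flow with generating vector field $\mathcal V$ and a $C^1$ observation map, Theorem~1 and Corollary~3 of \cite{G} give a frequency $\omega$ with
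\begin{equation}\label{old}
\|U^tz-e^{i\omega t}z\|\le s_t+3\sqrt{S_t},\qquad |\langle z,U^tz\rangle-e^{i\omega t}|\le2\sqrt{S_t},
\end{equation}
where $\delta_T=(\nu_T-\lambda_T)/\sqrt2$ and
\[
s_t=\frac1{\gamma_T}\Big(\frac{C_1t}T+3\delta_T\Big),\qquad S_t=\frac{C_2\|\mathcal V\|(1+\delta_T/\nu_T)}{\lambda_T}\int_0^ts_u\,du .
\]
Even when $\delta_T=0$, these bounds are of order $t/\sqrt{\eta_T}$, with $\eta_T=\gamma_T\lambda_TT$. It was asked in \cite{G} whether $\eta_T$ can diverge for a mixing system. We know of no later improvement of \eqref{old} and no answer to this question.

\subsection{Motivation and contributions of this work}

Our first result replaces the two bounds in \eqref{old} by $O(t/(\gamma_TT))$ and $O(t^2/(\gamma_TT)^2)$. It involves neither $\lambda_T$ nor $\delta_T$, and requires no smoothness of the flow or the observation map.

A bound of this type needs $\gamma_T\gg1/T$, which can fail badly. For covariance kernels and power spectra with quadratic peaks, the leading gaps are $O(T^{-3})$ in our normalization. Rojas \cite{R} recently identified the leading eigenvectors in that linear, discrete-time case. We seek a statement for nonlinear kernels that assumes nothing about gaps or power spectra. For a single pair of eigenfunctions we show that there is none. Our main result, Theorem~\ref{thm2}, establishes one for the spans of the leading eigenfunctions, with the optimal dependence on both time scales. Our third result answers the question about $\eta_T$.

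Section~\ref{main} gives the setting and the statements. Sections~\ref{p1}--\ref{p3} contain the proofs, and Section~\ref{concl} lists what remains open.

\section{Main results}\label{main}

\subsection{Dynamical system and integral operators}

Let $\Phi^t$ be a measurable, measure-preserving flow on a standard probability space $(\Omega,\mu)$. The Koopman operators $U^tf=f\circ\Phi^t$ form a strongly continuous unitary group on $L^2(\mu)$, with skew-adjoint generator $V$. Let $F:\Omega\to Y$ be a bounded measurable map into a separable Banach space, and let $h$ be a real $C^1$ function on $[0,\infty)$ with bounded derivative. Put
\[
d(x,x')=\|F(x)-F(x')\|_Y,\qquad D=\sup d,\qquad d_T^2(x,x')=\frac1T\int_0^Td^2(\Phi^sx,\Phi^sx')\,ds .
\]
The integral operator $K_T$ on $L^2(\mu)$ with kernel $k_T=h\circ d_T^2$ is self-adjoint and Hilbert--Schmidt. The setting of \cite{G} is the special case obtained by restricting to the support of the invariant measure.

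We say that the kernel is a \emph{Gaussian mixture} if $Y$ is a real Hilbert space and
\[
h(u)=\int_{[0,\infty)}e^{-\beta u}\,m(d\beta)
\]
is nonconstant, for a finite positive measure $m$ with finite first moment. By Schoenberg's theorem \cite{S}, these are exactly the nonconstant shape functions in our class that give positive-definite kernels on every Hilbert space. In this case $K_T\ge0$ and $\tr K_T=h(0)$ (Lemma~\ref{trace}), and we list the eigenvalues as $\lambda_0\ge\lambda_1\ge\cdots$, with orthonormal eigenfunctions $\phi_j$.

We write $\|\cdot\|$ for $L^2(\mu)$ and operator norms, and $\|\cdot\|_1$, $\|\cdot\|_2$ for trace and Hilbert--Schmidt norms. Inner products are conjugate-linear in the first argument, $(f\otimes g)u=\langle g,u\rangle f$, and $A(t)=U^tAU^{-t}$ for an operator $A$.

\subsection{Dynamically coherent eigenspaces}

Following the criterion in \cite{G}, we measure the coherence of a unit vector $z$ up to time $\tau$ by
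\[
\epsilon_\tau(z)=\inf_{\omega\in\mathbb R}\ \sup_{|t|\le\tau}\|U^tz-e^{i\omega t}z\| .
\]

\begin{theorem}\label{thm1}
Let $\Sigma$ be a finite set of nonzero eigenvalues of $K_T$, at distance $\gamma$ from the rest of the spectrum. Let $P$ be its spectral projection and $\kappa=\|h'\|_\infty D^2/(2\gamma T)$.
\begin{enumerate}
\item[(i)] We have $\ran P\subset D(V)$. If $\{z_j\}$ is an orthonormal basis of $\ran P$ with $PVz_j=i\omega_jz_j$, then $\sum_j\|Vz_j-i\omega_jz_j\|^2\le2\kappa^2$.
\item[(ii)] Suppose that $\ran P$ has a real orthonormal basis $\{\phi,\psi\}$. Put $z=(\phi+i\psi)/\sqrt2$ and $\omega=-i\langle z,Vz\rangle$. Then $\|Vz-i\omega z\|\le\kappa$, and for all $t$,
\[
\|U^tz-e^{i\omega t}z\|\le\kappa|t|,\qquad|\langle z,U^tz\rangle-e^{i\omega t}|\le\tfrac12\kappa^2t^2 .
\]
\item[(iii)] For every $T>0$ and $\gamma\in(0,3/4]$, there is an example of (ii), with an ergodic rotation of $\mathbb T^2$ and smooth $F$, in which $\|Vz-i\omega z\|\ge\kappa/16$.
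\end{enumerate}
\end{theorem}

For a Gaussian mixture, define
\[
E_r=\operatorname{span}\{\phi_0,\dots,\phi_{r-1}\},\qquad\pi_r=\frac{\lambda_{r-1}-\lambda_r}{h(0)},\qquad r\ge1 .
\]
Then $\sum_rr\pi_r=1$. Giving weight $\pi_r$ to each of the $r$ members of a basis of $E_r$ therefore defines a probability distribution. Ranks with $\pi_r=0$ are omitted below.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Let the kernel be a Gaussian mixture, and let $T,\tau>0$ be such that
\[
\xi:=\frac{8|h'(0)|D^2}{h(0)}\,\frac\tau T\in(0,1].
\]
Then the spaces $E_r$ have orthonormal bases $\{z_{1,r},\dots,z_{r,r}\}$ with
\begin{equation}\label{sumrule}
\sum_r\pi_r\sum_{j=1}^r\epsilon_\tau(z_{j,r})^2\le10^3\,\xi\Big(4+\log\frac1\xi\Big).
\end{equation}
\item[(ii)] Let $h(u)=e^{-\beta u}$ with $\beta>0$. There is $c>0$, depending only on $\beta$, with the following property. Whenever $\tau/T\le c$, there are a rotation flow on a circle and a $C^\infty$ function $F$ with $|F|\le1$ for which the left side of \eqref{sumrule} is at least $c(\tau/T)\log(T/\tau)$, for every choice of bases.
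\end{enumerate}
\end{theorem}

A fixed positive share of the weight lies on ranks between $2$ and $O(T)$, which gives the following.

\begin{corollary}\label{cor}
Let the kernel be a Gaussian mixture, with $F$ not a.e.\ constant. There is $C=C(\Phi,\mu,F,h)$ such that, for all $T\ge1$ and $0<\tau\le T$, some $E_r$ with $2\le r\le CT$ has an orthonormal basis satisfying
\[
\frac1r\sum_{j=1}^r\epsilon_\tau(z_j)^2\le C\,\frac\tau T\log\frac{eT}\tau .
\]
\end{corollary}

\begin{theorem}\label{thm3}
Let $a(T)>0$ tend to zero as $T\to\infty$. There are a $C^\infty$ flow on a compact three-manifold, a mixing invariant measure, a real $C^\infty$ function $F$, and $\beta_0>0$ with the following property. For $h(u)=e^{-\beta u}$ with $0<\beta\le\beta_0$, the pair $\nu_T=\lambda_1$, $\lambda_T=\lambda_2$ satisfies
\[
\eta_T\to\infty,\qquad\eta_T\ge a(T)\,T\quad\text{for all large }T .
\]
Moreover, in the notation of Theorem~\ref{thm1}(ii), $\kappa\to0$ and $|\omega|\to2\pi$.
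\end{theorem}

We make several comments on these results.
\begin{enumerate}
\item The constant in \eqref{old} is $C_1=2\|h\|_{C^1}D^2$, so $\kappa t\le s_t/4$. Thus the term $3\sqrt{S_t}$ in \eqref{old} can be deleted, and so can $\delta_T$.
\item The gap cannot be dropped from a statement about a pair. Section~\ref{torus} contains a fixed system whose leading nontrivial pair does not become more coherent as $T\to\infty$.
\item Corollary~\ref{cor} applies to the Lorenz 63 system, and gives coherence for times up to a fixed fraction of $T$. It is not a statement about constant functions. More than three quarters of the $z_j$, hence at least two, satisfy the bound individually with $4C$ in place of $C$, and at most one has $|\int z_j\,d\mu|^2>1/2$.
\item The rate in Theorem~\ref{thm3} is optimal. With $\bar d=\iint d^2\,d\mu\,d\mu$, comparison of $K_T$ with the constant kernel $h(\bar d)$ gives
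\[
\gamma_T\le\lambda_T\le\lambda_1\le\|h'\|_\infty\|d_T^2-\bar d\|_{L^2(\mu\times\mu)} .
\]
For mixing flows the right side tends to zero by the ergodic theorem for the product flow, so $\eta_T=o(T)$. If $Y=\mathbb R^n$ and the correlation functions of $F$ and $|F|^2$ are integrable, it is $O(T^{-1/2})$, so $\eta_T$ is bounded. This covers the Lorenz 63 system, whose correlations decay exponentially for H\"older observables \cite{AM}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm1}}\label{p1}

\subsection{Proof of Claims (i) and (ii)}

Let $A,A'$ be compact self-adjoint operators with complete orthonormal eigenbases $\{u_j\},\{u_k'\}$ and eigenvalues $a_j,a_k'$. The matrix $p_{jk}=|\langle u_j,u_k'\rangle|^2$ is doubly stochastic. Taking matrix elements between the two bases gives, for any function $g$ bounded on the spectra,
\begin{equation}\label{hs}
\|g(A)-g(A')\|_2^2=\sum_{j,k}p_{jk}|g(a_j)-g(a_k')|^2 .
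\end{equation}
In particular, $\|g(A)-g(A')\|_2\le\operatorname{Lip}(g)\|A-A'\|_2$. The next lemma is a differential form of the Davis--Kahan theorem \cite{DK}.

\begin{lemma}\label{dk}
Let $A$ be compact and self-adjoint, with $\|A(t)-A\|_2\le L|t|$. Let $P$ be the spectral projection of a finite set of nonzero eigenvalues, at distance $\gamma$ from the rest of the spectrum. Then $\ran P\subset D(V)$ and $\|(1-P)VP\|_2^2\le L^2/(2\gamma^2)$.
\end{lemma}

\begin{proof}
By \eqref{hs}, $\|[U^t,P]\|_2=\|P(t)-P\|_2\le L|t|/\gamma$. For $f\in D(V)$ it follows that $\|U^tPf-Pf\|=O(|t|)$. By the spectral theorem and Fatou's lemma, $Pf\in D(V)$. The space $PD(V)$ is dense in the finite-dimensional space $\ran P$, so equals it. Finally,
\begin{equation}\label{leak}
\|P(t)-P\|_2^2=2\tr P-2\|PU^tP\|_2^2=2\|(1-P)U^tP\|_2^2 .
\end{equation}
Divide by $t^2$ and let $t\to0$.
\end{proof}

The kernel of $K_T(t)$ is $h\big(T^{-1}\int_t^{T+t}d^2(\Phi^sx,\Phi^sx')\,ds\big)$. Differentiating in $t$ gives
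\begin{equation}\label{B}
K_T(t)-K_T=\int_0^tB(s)\,ds,
\end{equation}
where $B$ is the integral operator with kernel
\[
\frac1T\,h'(d_T^2(x,x'))\big[d^2(\Phi^Tx,\Phi^Tx')-d^2(x,x')\big].
\]
This boundary-term calculation also underlies the commutator estimates of \cite{DG,G}. It gives $\|B\|_2\le\|h'\|_\infty D^2/T$. Since $Vz_j-i\omega_jz_j=(1-P)Vz_j$, Lemma~\ref{dk} proves Claim (i).

In Claim (ii), the compression of $V$ to $\operatorname{span}\{\phi,\psi\}$ is a real antisymmetric $2\times2$ matrix. Its eigenvectors are $z$ and $\bar z$, and their residuals have equal norm. Hence $\|Vz-i\omega z\|\le\kappa$. The spectral measure of $z$ for $-iV$ thus has mean $\omega$ and variance at most $\kappa^2$. Integrating the inequalities $|e^{iy}-1|^2\le y^2$ and $|e^{iy}-1-iy|\le y^2/2$ against it gives the two remaining bounds.

\subsection{Proof of Claim (iii)}\label{torus}

Take the rotation of $\mathbb T^2$ with rationally independent frequencies $\omega_1,\omega_2$, and put $\Delta=\omega_1-\omega_2$. Let
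\[
F=a_1e^{i\theta_1}+a_2e^{i\theta_2}\in\mathbb C\cong\mathbb R^2,\qquad a_1,a_2\in[1/2,1],
\]
so $D\le4$. Choose $h$ positive and bounded, with $|h'|\le1$ and $h(u)=20-u$ on $[0,16]$. With $F_s=U^sF$ and $g=T^{-1}\int_0^T|F_s|^2ds$,
\[
K_T=\big(20\,(1\otimes1)-g\otimes1-1\otimes g\big)+\frac1T\int_0^TF_s\otimes F_s\,ds+\frac1T\int_0^T\bar F_s\otimes\bar F_s\,ds .
\]
The three terms have mutually orthogonal ranges. The first has one eigenvalue at least $16$. It has no other positive eigenvalue, since its quadratic form vanishes on mean-zero functions. The second is positive semidefinite and acts on $\operatorname{span}\{e^{i\theta_1},e^{i\theta_2}\}$ by
\[
\begin{pmatrix}a_1^2&a_1a_2\sigma\\a_1a_2\bar\sigma&a_2^2\end{pmatrix},\qquad\sigma=\frac1T\int_0^Te^{i\Delta s}ds .
\]
The third is its complex conjugate. The larger eigenvalue of this matrix is therefore a double eigenvalue of $K_T$, with gap
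\[
\gamma=\big((a_1^2-a_2^2)^2+4a_1^2a_2^2|\sigma|^2\big)^{1/2}.
\]
Its unit eigenvector $z=c_1e^{i\theta_1}+c_2e^{i\theta_2}$ has the form in Claim (ii), and $|c_1c_2|=a_1a_2|\sigma|/\gamma$. Thus
\[
\|Vz-i\omega z\|=|\Delta c_1c_2|=\frac{2a_1a_2|\sin(\Delta T/2)|}{\gamma T}.
\]
Take $\Delta T$ to be a large odd multiple of $\pi$. Varying $a_1,a_2$ produces every $\gamma\in[4/(\Delta T),3/4]$, and the residual is at least $1/(2\gamma T)\ge\kappa/16$. This proves Claim (iii).

If instead we fix the flow and take $a_1=a_2$, then $|c_1|=|c_2|=1/\sqrt2$ whenever $\sigma\ne0$. So $\epsilon_\tau(z)$ is positive and independent of $T$, as asserted in Comment 2.

\section{Proof of Theorem~\ref{thm2}}\label{p2}

\subsection{Proof of Claim (i)}

We first show that $K_T$ is almost invariant in trace norm. We then pass to its spectral projections, and finally construct the bases.

Subtracting the mean, assume $\int F\,d\mu=0$, so that $\|F\|_Y\le D$. Let $K^\beta$ be the operator with kernel
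\begin{equation}\label{gauss}
e^{-\beta d_T^2(x,x')}=w_\beta(x)\,e^{2\beta\ell(x,x')}\,w_\beta(x'),
\end{equation}
where
\[
\ell(x,x')=\frac1T\int_0^T\langle F(\Phi^sx),F(\Phi^sx')\rangle_Y\,ds,\qquad w_\beta(x)=e^{-\beta\ell(x,x)} .
\]

\begin{lemma}\label{trace}
For a Gaussian mixture, $K_T\ge0$, $\tr K_T=h(0)$, and $\|K_T(t)-K_T\|_1\le8|h'(0)|D^2|t|/T$.
\end{lemma}

\begin{proof}
Expand $e^{2\beta\ell}$ in a power series, and $\ell$ in an orthonormal basis of $L^2([0,T];Y)$. This gives $K^\beta=\sum_ng_n\otimes g_n$ with real functions $g_n$ satisfying $\sum_ng_n^2=1$. So $K^\beta\ge0$ and $\tr K^\beta=1$.

Let $G$ be $F$ or $F\circ\Phi^T$, with coordinates $G_a$ in an orthonormal basis of $Y$. Regard functions as multiplication operators. The operator with kernel $e^{-\beta d_T^2(x,x')}\|G(x)-G(x')\|_Y^2$ is
\[
\|G\|_Y^2K^\beta+K^\beta\|G\|_Y^2-2\sum_aG_aK^\beta G_a .
\]
The last sum is positive, with trace $\int\|G\|_Y^2\,d\mu\le D^2$. The whole operator therefore has trace norm at most $4D^2$. Hence the operator $B$ in \eqref{B} satisfies
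\[
\|B\|_1\le\frac{8D^2}T\int\beta\,m(d\beta)=\frac{8|h'(0)|D^2}T.\qedhere
\]
\end{proof}

For positive compact operators $A,A'$, define
\[
I(A,A')=\int_0^\infty\big\|1_{(\theta,\infty)}(A)-1_{(\theta,\infty)}(A')\big\|_2^2\,d\theta .
\]
By \eqref{hs} and the identity $\int_0^\infty|e^{isy}-1|^2s^{-2}ds=\pi|y|$,
\begin{equation}\label{I}
I(A,A')=\sum_{j,k}p_{jk}|a_j-a_k'|=\frac1\pi\int_0^\infty\|e^{isA}-e^{isA'}\|_2^2\,\frac{ds}{s^2}.
\end{equation}
Averaging over thresholds to find almost invariant projections is an idea of Connes \cite{C}; see \cite{L} for the role of such projections in spectral approximation. Under the hypotheses of the next lemma, Connes' argument gives $I=O(\sqrt\xi)$. We need a nearly linear bound.

\begin{lemma}\label{level}
If $A,A'\ge0$ have trace one and $\|A-A'\|_1\le\xi$, where $0<\xi\le1$, then
\[
I(A,A')\le\xi\,(4+\log(1/\xi)).
\]
\end{lemma}

\begin{proof}
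Write $\sum'$ for summation over pairs with $a_j,a_k'>0$ and $a_j\neq a_k'$, and put $v_{jk}=\log(a_j/a_k')$. Let imaginary powers of an operator vanish on its nullspace. For real $s$,
\[
\Big|{\sum}'p_{jk}(a_j-a_k')e^{isv_{jk}}\Big|=\big|\tr\big(A^{is}(A-A')A'^{-is}\big)\big|\le\xi .
\]
Integrate the imaginary part of the sum over $s>0$ against $\frac2\pi(e^{-\xi s}-e^{-s})/s$. This weight is nonnegative and has integral $\frac2\pi\log(1/\xi)$. We obtain
\begin{equation}\label{mid}
{\sum}'p_{jk}|a_j-a_k'|\,q(|v_{jk}|)\le\frac2\pi\xi\log\frac1\xi,\qquad q(v)=\frac2\pi\Big(\arctan\frac v\xi-\arctan v\Big).
\end{equation}
For $v>0$,
\[
1-q(v)=\frac2\pi\Big(\arctan\frac\xi v+\arctan v\Big)\le\frac{2\xi}{\pi v}+3\tanh\frac v4 .
\]
Here we used $\frac2\pi\arctan v\le\min(2v/\pi,1)$, concavity of $\tanh$, and $3\tanh(\pi/8)>1$. For distinct $a,a'>0$ and $v=|\log(a/a')|$, we have
\[
\frac{|a-a'|}v\le\frac{a+a'}2,\qquad|a-a'|\tanh\frac v4=(\sqrt a-\sqrt{a'})^2 .
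\]
If $aa'=0$, then $|a-a'|=(\sqrt a-\sqrt{a'})^2$. Together with \eqref{hs} and \eqref{mid}, these relations give
\[
I(A,A')\le\frac2\pi\xi\log\frac1\xi+\frac2\pi\xi+3\|A^{1/2}-A'^{1/2}\|_2^2 .
\]
The Powers--St\o rmer inequality \cite{PS}, $\|A^{1/2}-A'^{1/2}\|_2^2\le\|A-A'\|_1$, completes the proof.
\end{proof}

\begin{lemma}\label{basis}
Let $P$ be an orthogonal projection of finite rank $r$, and let
\[
\eta^2=\|P(\tau)-P\|_2^2+\frac1\tau\int_0^\tau\|P(s)-P\|_2^2\,ds .
\]
Then $\ran P$ has an orthonormal basis with $\sum_j\epsilon_\tau(z_j)^2\le(22\eta)^2$.
\end{lemma}

\begin{proof}
The time average $\tilde P=\tau^{-1}\int_0^\tau P(s)\,ds$ is trace class, with $0\le\tilde P\le1$. It satisfies
\[
\|\tilde P-P\|_2\le\eta,\qquad\|\tilde P(t)-\tilde P\|_2=\Big\|\frac1\tau\int_0^t\big(P(s+\tau)-P(s)\big)ds\Big\|_2\le\frac{\eta|t|}\tau .
\]
Let $G=(2\tilde P-1)_+$ and $P'=1_{(1/2,1]}(\tilde P)$. Then $P'$ has finite rank $r'$ and $G=GP'=P'G$. By Lemma~\ref{dk}, $\ran P'\subset D(V)$. Since $(2P-1)_+=P$, formula \eqref{hs} gives
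\[
\|G-P\|_2\le2\eta,\qquad\|[U^t,G]\|_2\le2\eta|t|/\tau .
\]

Choose an orthonormal basis $y_1,\dots,y_{r'}$ of $\ran P'$ with $P'Vy_j=i\omega_jy_j$. As $t\to0$,
\[
t^{-1}[U^t,G]y_j\to VGy_j-GVy_j=(V-i\omega_j)Gy_j .
\]
Therefore
\begin{equation}\label{Gy}
\sum_j\|(V-i\omega_j)Gy_j\|^2\le(2\eta/\tau)^2 .
\end{equation}

It remains to replace the $Gy_j$ by an orthonormal basis of $\ran P$. By \eqref{hs}, $\|P-\tilde P\|_2^2$ is at least the sum of the squared distances from the eigenvalues of $\tilde P$ to $\{0,1\}$. That sum equals $\|P'-\tilde P\|_2^2$. Hence $\|P-P'\|_2\le2\eta$ and $|r-r'|\le\|P-P'\|_2^2\le4\eta^2$.

If $r'>r$, discard $r'-r$ of the $y_j$. If $r'<r$, add $r-r'$ orthonormal vectors from $\ker G$, with $\omega_j=0$. Inequality \eqref{Gy} remains true, and the projection $P''$ onto $\operatorname{span}\{y_1,\dots,y_r\}$ satisfies $\|P''-P\|_2\le4\eta$.

Let $\vartheta_j$ be the principal angles between $\ran P''$ and $\ran P$. Matching principal vectors gives a unitary map $W:\ran P''\to\ran P$ with
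\[
\|(W-1)P''\|_2^2=2\sum_j(1-\cos\vartheta_j)\le2\sum_j\sin^2\vartheta_j=\|P''-P\|_2^2 .
\]
Put $z_j=Wy_j$. Then $(\sum_j\|z_j-Gy_j\|^2)^{1/2}\le4\eta+\|P''-G\|_2\le10\eta$. The lemma follows from this, \eqref{Gy}, and
\[
\epsilon_\tau(z_j)\le\tau\|(V-i\omega_j)Gy_j\|+2\|z_j-Gy_j\|.\qedhere
\]
\end{proof}

Let $P_r$ be the projection onto $E_r$. It equals $1_{(\theta,\infty)}(K_T)$ for $\lambda_r\le\theta<\lambda_{r-1}$. By Lemmas~\ref{trace} and~\ref{level}, for $0\le t\le\tau$,
\begin{equation}\label{layers}
\sum_r\pi_r\|P_r(t)-P_r\|_2^2=\frac{I(K_T,K_T(t))}{h(0)}\le\xi\Big(4+\log\frac1\xi\Big).
\end{equation}
Apply Lemma~\ref{basis} to each $P_r$ and sum with weights $\pi_r$. Since $2\cdot22^2<10^3$, this proves \eqref{sumrule}.

\subsection{Proof of Corollary~\ref{cor}}

We first show that $O(T)$ eigenvalues after $\lambda_0$ carry a fixed share of the trace. Let $f\ne0$ be a coordinate of the centered map $F$, and write $f_s=U^sf$. All terms in the expansion of \eqref{gauss} are positive operators, so
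\[
K^\beta\ge w_\beta\otimes w_\beta+\frac{2\beta}T\int_0^T(w_\beta f_s)\otimes(w_\beta f_s)\,ds .
\]
Fix $\beta_*>0$ in the support of $m$. For $\delta>0$, let $\Pi$ project onto the orthogonal complement of $\phi_0$ within
\[
\operatorname{span}\{\phi_0,\ w_{\beta_*},\ w_{\beta_*}f_{n\delta}:0\le n\le T/\delta\}.
\]
Its rank $R_0$ is at most $T/\delta+2$.

For each $n$, some $v=w_{\beta_*}(b_1+b_2f_{n\delta})$ with $|b_1|^2+|b_2|^2=1$ is orthogonal to $\phi_0$. Then $\Pi v=v$ and $\|v\|\ge c_0:=e^{-\beta_*D^2}\min(1,\|f\|)$. By Cauchy--Schwarz,
\[
\|\Pi w_{\beta_*}\|^2+\|\Pi(w_{\beta_*}f_{n\delta})\|^2\ge c_0^2 .
\]
Now $\|w_\beta-w_{\beta_*}\|_\infty\le D^2|\beta-\beta_*|$, and $s\mapsto f_s$ is uniformly continuous in $L^2(\mu)$. We can thus choose $\delta$ and a neighborhood $J$ of $\beta_*$, both independent of $T$, so that
\[
\|\Pi w_\beta\|^2+\|\Pi(w_\beta f_s)\|^2\ge c_0^2/2\qquad(\beta\in J,\ 0\le s\le T).
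\]
Integrating over $s$ and $\beta$, and using Ky Fan's maximum principle on $\phi_0^\perp$, gives
\[
\lambda_1+\dots+\lambda_{R_0}\ge\tr(\Pi K_T)\ge c_1>0,
\]
with $c_1$ independent of $T$.

Let $R=\lceil2h(0)R_0/c_1\rceil$, so that $R_0<R=O(T)$. Since $\lambda_R\le h(0)/R$,
\[
h(0)\sum_{r=2}^Rr\pi_r\ge\sum_{j=1}^{R-1}(\lambda_j-\lambda_R)\ge c_1-R_0\lambda_R\ge c_1/2 .
\]
If $\xi\le1$, the corollary follows from \eqref{sumrule} by choosing the best $r\in[2,R]$. If $\xi>1$, then $\tau/T$ is bounded below, and $\epsilon_\tau\le2$ suffices. \qed

\subsection{Proof of Claim (ii)}

Rescale time so that $\tau=1$, and write $U=U^1$. For any $z\in E_r$ and any $\omega$, we have $\|(1-P_r)Uz\|\le\|Uz-e^{i\omega}z\|$. By \eqref{leak} and the equality in \eqref{layers}, the left side of \eqref{sumrule} is at least $\frac12I(K_T,K_T(1))$. It therefore suffices to arrange, for all large $T$, that
\begin{equation}\label{goal}
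I(K_T,K_T(1))\ge c\,T^{-1}\log T .
\end{equation}
Below, $c$ and $C$ denote positive constants depending only on $\beta$.

\paragraph{Step 1 (A covariance operator).}
Consider the shift flow of the stationary telegraph signal, which takes values $\pm1$ and changes sign at the points of a Poisson process of rate $1/2$. Let $F$ be its value at time zero and $F_s=U^sF$. Then $\langle F_s,F_{s'}\rangle=e^{-|s-s'|}$. Put $\Lambda=\int_0^TF_s\otimes F_s\,ds$, the operator with kernel $T\ell$.

The eigenvalue problem for the kernel $e^{-|s-s'|}$ on $L^2[0,T]$ reduces to $e''=-\alpha^2e$ with $e'(0)=e(0)$ and $e'(T)=-e(T)$. Its eigenvalues and normalized eigenfunctions are
\[
\Lambda_j=\frac2{1+\alpha_j^2},\qquad e_j(s)=N_j\sin(\alpha_js+\arctan\alpha_j),\qquad\alpha_jT+2\arctan\alpha_j=j\pi,
\]
with $N_j\ge T^{-1/2}$. The functions $u_j=\Lambda_j^{-1/2}\int_0^Te_j(s)F_s\,ds$ are orthonormal eigenvectors of $\Lambda$. Extend $e_j$ to $\mathbb R$ by $e_j(s)=\Lambda_j^{-1/2}\langle F_s,u_j\rangle$. Then $e_j(s)=e^se_j(0)$ for $s<0$, and $e_j(T-s)=(-1)^{j+1}e_j(s)$ for all $s$.

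We have $\Lambda U-U\Lambda=\big(\int_0^1-\int_T^{T+1}\big)F_s\otimes F_{s-1}\,ds$. For $j-k$ odd, it follows that
\[
(\Lambda_j-\Lambda_k)\langle u_j,Uu_k\rangle=\sqrt{\Lambda_j\Lambda_k}\int_0^1\big[e_j(s)e_k(s-1)+e_j(s-1)e_k(s)\big]ds .
\]
Restrict to the consecutive indices with $\alpha_j\in[1/2,1]$, of which there are at least $cT$. For these, $e_j\ge cT^{-1/2}$ on $[-1,1]$, so the right side is at least $c/T$. Also $|\Lambda_j-\Lambda_k|\asymp|j-k|/T$. Each such pair thus contributes at least $c/(T|j-k|)$ to the sum below, and
\begin{equation}\label{logsum}
\sum_{|\Lambda_j-\Lambda_k|\ge T^{-1/2}}|\langle u_j,Uu_k\rangle|^2|\Lambda_j-\Lambda_k|\ge c\log T .
\end{equation}

\paragraph{Step 2 (The Gaussian kernel).}
Here $k_T=e^{-2\beta}e^{2\beta\ell}$. Reversal of the sign of the signal commutes with $U$ and $K_T$. On odd functions, $K_T$ acts as $(2\beta e^{-2\beta}/T)\Lambda'$, where $\Lambda'$ has kernel $(T/2\beta)\sinh(2\beta\ell)$. Both $\Lambda$ and $\Lambda'$ vanish on even functions.

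The product of two independent copies of the signal is a telegraph signal of rate $1$. Its sixth moment at times $s_1<\dots<s_6$ is $e^{-2(s_2-s_1)-2(s_4-s_3)-2(s_6-s_5)}$. Hence $\iint\ell^6\,d\mu\,d\mu\le15T^{-3}$, which gives $\|\Lambda'-\Lambda\|\le CT^{-1/2}$.

Let $X_s=e^{is\Lambda}-Ue^{is\Lambda}U^{-1}$, and define $X_s'$ likewise from $\Lambda'$. Duhamel's formula gives
\[
\|X_s\|_1\le s\|\Lambda-\Lambda(1)\|_1\le2s,\qquad\|X_s'-X_s\|\le CsT^{-1/2}.
\]
Consequently,
\[
\|X_s'\|_2^2\ge\|X_s\|_2^2-2\|X_s\|_1\|X_s'-X_s\|\ge\|X_s\|_2^2-Cs^2T^{-1/2}.
\]
For $|y|\ge T^{-1/2}$ we have $\int_0^{\sqrt T}|e^{isy}-1|^2s^{-2}ds\ge c|y|$. By \eqref{hs}, \eqref{I} and \eqref{logsum},
\[
\pi I(\Lambda',\Lambda'(1))\ge\int_0^{\sqrt T}\|X_s\|_2^2\,\frac{ds}{s^2}-C\ge c\log T-C .
\]
Since $I$ is homogeneous and additive over direct sums, \eqref{goal} holds for the telegraph flow.

\paragraph{Step 3 (Smooth examples).}
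Fix $T$. Restrict a typical signal to $[0,n]$, extend it periodically, and mollify it, with $L^2$ error at most $1/n$ over one period. This gives a smooth function bounded by $1$ on the circle $\mathbb R/n\mathbb Z$. By the ergodic theorem, the law of its windows of length $T+1$ under the rotation flow converges weakly, as a measure on $L^2[0,T+1]$, to the law for the telegraph signal.

For fixed $s$, expand $\|e^{isK_T}-e^{isK_T(1)}\|_2^2$ as a power series in $s$. Its coefficients involve traces of products of at least two factors $K_T$ and $K_T(1)$. Each trace has modulus at most $1$, and is the integral of a bounded continuous function of finitely many independent windows. So the series converges to its telegraph value as $n\to\infty$. Fatou's lemma in \eqref{I} shows that \eqref{goal} holds, with $c/2$, for large $n$. This completes the proof of Theorem~\ref{thm2}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{p3}

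Long memory is known to produce large, well-separated eigenvalues of Toeplitz covariance matrices \cite{MNT}. We realize an oscillatory, slowly varying version of this effect in a smooth flow.

\subsection{Construction of the flow}

Take a $C^\infty$ diffeomorphism of $S^2$ with a horseshoe conjugate to the full shift on the symbols $\{+,-,*\}$. Suspend it under a smooth roof that is at least $1$ everywhere, equals $1$ on the cylinders $[+]$ and $[-]$, and equals $\sqrt2$ on $[*]$.

Choose $b\in C_c^\infty(0,1)$ with $|b|\le1$ and $\|b-\sin(2\pi\,\cdot)\|_{L^2(0,1)}\le\varepsilon$, where $\varepsilon$ is a small absolute constant. Choose a smooth $\chi:S^2\to[-1,1]$ equal to $\pm1$ on $[\pm]$ and to $0$ on $[*]$. Set $F(y,s)=\chi(y)b(s)$, where $s$ is the height and $b$ is extended by zero.

Let $n_1=1$, $n_2=2$, and choose integers $n_{k+1}\ge2n_k$ growing so fast that $a(T)\le k^{-3}$ for $T\ge n_{k-1}$ and $k\ge4$. Put $k(t)=\min\{k:n_k>t\}$. Then
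\[
k(t)\to\infty,\qquad k(2t)\le k(t)+1,\qquad a(T)\le k(T)^{-3}\quad\text{for large }T .
\]
Form sequences from independent blocks, each consisting of $*$ followed by $n$ copies of one sign. The sign is fair and independent of $n$, and
\[
\mathbb P(n=n_k)=\frac Z{k(k+1)n_k},
\]
where $Z$ is a normalizing constant. The duration $\sqrt2+n$ of a block has finite mean $\bar n=\sqrt2+Z$. Let $\mu$ be the resulting stationary measure for the flow.

We check that $\mu$ is mixing. A regenerative process with right-continuous paths and a nonlattice cycle length of finite mean converges in distribution to its stationary law \cite[Theorem VI.1.2]{A}. Our cycle length is nonlattice, because $(\sqrt2+2)/(\sqrt2+1)$ is irrational. Let $f_1$ be bounded and depend on the height and finitely many blocks. Let $f_2$ be a bounded continuous function of the height and the present and future symbols. Conditioning on the blocks that determine $f_1$ gives
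\[
\int f_1\,U^tf_2\,d\mu\to\int f_1\,d\mu\int f_2\,d\mu .
\]
The functions $f_1$, and the time translates of the functions $f_2$, span dense subspaces of $L^2(\mu)$. So $\mu$ is mixing.

\subsection{The leading eigenvalues}

From now on, extend $b$ periodically and put $c_b(t)=\int_0^1b(s)b(s+t)\,ds$. Then $|c_b(t)-\frac12\cos2\pi t|\le2\varepsilon$. The signs are independent, so only pairs of times in the same block contribute to the correlation $\Gamma(t)=\langle F,U^tF\rangle$. For $t\ge0$,
\begin{align*}
\Gamma(t)&=\frac1{\bar n}\,\mathbb E\int_0^{(n-t)_+}b(s)b(s+t)\,ds\\
&=\frac{\mathbb E(n-t)_+}{\bar n}\,c_b(t)+O(\mathbb P(n>t))=\frac Z{\bar n\,k(t)}\Big(c_b(t)+O\big(1/k(t)\big)\Big).
\end{align*}
The last step uses $\sum_{k\ge k(t)}1/(k(k+1))=1/k(t)$ and $\sum_{k\ge k(t)}t/n_k\le2$.

Put $p_T=Z/(\bar nk(T))$. For $2^{-i-1}T<t\le2^{-i}T$, the ratio $k(T)/k(t)$ is at most $i+2$, and for fixed $i$ it tends uniformly to $1$. Dominated convergence gives
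\begin{equation}\label{corr}
\frac1T\int_0^T|\Gamma(t)/p_T-c_b(t)|^2\,dt\to0 .
\end{equation}

Define $S:L^2([0,T],ds/T)\to L^2(\mu)$ by $Sv=T^{-1}\int_0^Tv(s)U^sF\,ds$. Then $SS^*$ has kernel $\ell$, while $S^*S$ has kernel $\Gamma(s-s')$. Let $e(s)=e^{-2\pi is}$. By \eqref{corr},
\begin{equation}\label{ranktwo}
\big\|S^*S/p_T-\tfrac14(e\otimes e+\bar e\otimes\bar e)\big\|_2\le2\varepsilon+o(1),\qquad\langle e,\bar e\rangle\to0 .
\end{equation}
In particular, $\|\ell\|_{L^2(\mu\times\mu)}=O(p_T)$.

Exchanging $+$ and $-$ preserves $\mu$, commutes with the flow, and negates $F$. By \eqref{gauss}, $K_T$ acts on odd functions with kernel $w_\beta(x)\sinh(2\beta\ell)w_\beta(x')$. On even functions it acts with $\cosh$ in place of $\sinh$. Since $|\ell|\le1$ and $|w_\beta-1|\le\beta$, for $\beta\le1$ and large $T$ we have
\[
\|K_T^{\rm odd}-2\beta SS^*\|\le C\beta^2p_T,\qquad\|K_T^{\rm even}-w_\beta\otimes w_\beta\|\le C\beta^2p_T,
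\]
with $C$ an absolute constant. Fix $\varepsilon$ and $\beta_0$ small, and let $\beta\le\beta_0$. By Weyl's inequality, for large $T$ the spectrum of $K_T/(2\beta p_T)$ consists of:
\begin{itemize}
\item one eigenvalue tending to infinity, with an even eigenfunction;
\item two eigenvalues within $1/100$ of $1/4$, with odd eigenfunctions;
\item a remainder contained in $[0,1/100]$.
\end{itemize}
Hence $\lambda_T\asymp\gamma_T\asymp1/k(T)$, so $\eta_T\asymp T/k(T)^2$ and $\kappa\asymp k(T)/T$. Since $k(T)=O(\log T)$ and $a(T)\le k(T)^{-3}$, the claims about $\eta_T$ and $\kappa$ follow.

\subsection{The limiting frequency}

Let $u=Se/\|Se\|$, which is odd. Integration by parts gives $(V-2\pi i)Se=(e^{-2\pi iT}U^TF-F)/T$, and $\|Se\|^2\asymp p_T$ by \eqref{ranktwo}. Thus $\|(V-2\pi i)u\|\to0$.

Cauchy--Schwarz gives $\langle u,SS^*u\rangle\ge\|Se\|^2$. With $\varepsilon$ and $\beta_0$ small enough, it follows that $\langle u,K_Tu\rangle/(2\beta p_T)\ge1/4-1/50$ for large $T$. By the description of the spectrum, at least half of $\|u\|^2$ lies in $\operatorname{span}\{z,\bar z\}$. Replacing $(z,\omega)$ by $(\bar z,-\omega)$ if necessary, we have $|\langle z,u\rangle|\ge1/2$. Skew-adjointness of $V$ now yields
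\[
\tfrac12|\omega-2\pi|\le\|(V-i\omega)z\|+\|(V-2\pi i)u\|\to0 .
\]
This completes the proof of Theorem~\ref{thm3}. \qed

\section{Concluding remarks}\label{concl}

We have determined the optimal order of the coherence error of delay-coordinate kernel eigenspaces in two regimes: for an isolated pair, and on average over truncation ranks with no gap hypothesis. We have also shown that, for mixing systems, $\eta_T$ can grow faster than any prescribed sublinear rate.

Some questions remain. The lower bound in Theorem~\ref{thm2} concerns the weighted average, and we do not know whether the best single rank in Corollary~\ref{cor} needs the logarithm. The bases in Theorem~\ref{thm2} are explicit but depend on $\tau$; we have not shown that the eigenvectors of $P_rVP_r$ obey the same bound. We have not treated the variable-bandwidth, Markov-normalized kernels used in the experiments of \cite{G}. Finally, our results do not decide whether the leading pair for the Lorenz 63 system becomes coherent as $T\to\infty$. That would call for a nonlinear counterpart of \cite{R}.

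\end{document}
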